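\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\Ese}[2]{\mathcal S(#1\mid #2)}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}

\title[Morita equivalence for metacyclic groups]{Morita equivalence and centers of rational group algebras of finite metacyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

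\begin{document}

\begin{abstract}
We show that finite metacyclic groups with Morita equivalent rational group algebras are isomorphic. The center of the algebra is almost enough: we list all the pairs of finite metacyclic groups whose rational group algebras have isomorphic centers. As applications, we find all the pairs of metacyclic groups with the same character table, and we decide which fields linearly disjoint from the cyclotomic fields can replace the rationals.
\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper, other than Galois groups, are finite. The Isomorphism Problem asks whether a group can be recovered from its group algebra over a given ring. For rational coefficients we study two more demanding versions.

\begin{quote}
\textbf{Problem}: Let $G$ and $H$ belong to a given class of groups. Does $G\cong H$ follow if $\Q G$ and $\Q H$ are Morita equivalent? Does it follow if only their centers $Z(\Q G)$ and $Z(\Q H)$ are isomorphic?
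\end{quote}

For abelian groups both questions are answered affirmatively by the theorem of Perlis and Walker \cite{PW}. Metabelian groups are determined by their integral group rings \cite{Wh}, but Dade \cite{Da} constructed two of them that no field of coefficients can tell apart. Between these classes lie the metacyclic groups. Garc\'ia-Bl\'azquez and del R\'io proved that two metacyclic groups with isomorphic rational group algebras are isomorphic, first in the nilpotent case \cite{GRnil} and then in general \cite{GR}. Their proof rests on their classification of metacyclic groups \cite{GRcl}. It uses the dimension of the algebra, its commutative components and the degrees of the other components, none of which is preserved by Morita equivalence. More recent work gives explicit Wedderburn decompositions for ordinary metacyclic $p$-groups \cite{CP} and treats the rational Isomorphism Problem for another class of groups \cite{CJT}. In a related direction, Humphries and Skabelund \cite{HS} showed that the character table distinguishes split metacyclic groups, and also metacyclic $p$-groups and $\{p,q\}$-groups for odd primes $p$ and $q$.

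Our first result strengthens the main theorem of \cite{GR}.

\begin{maintheorem}\label{Morita}
If $G$ and $H$ are metacyclic groups and $\Q G$ is Morita equivalent to $\Q H$, then $G\cong H$.
\end{maintheorem}

We deduce it from a complete answer to the second question, which involves two families of exceptions. Let $O$ be a group of odd order, $\tau$ an automorphism of $O$ with $\tau^2=1$, and $\mu\ge2$. Let the dihedral and the generalized quaternion group of order $2^{\mu+1}$ act on $O$, with a cyclic subgroup of index $2$ acting trivially and the other elements acting as $\tau$. We call the two groups $O\rtimes D_{2^{\mu+1}}$ and $O\rtimes Q_{2^{\mu+1}}$ \emph{twins}. For $\nu\ge2$ we also put
\begin{align*}
P_\nu&=\GEN{a,b\mid a^4=b^{2^\nu}=1,\ a^b=a^{-1}},\\
E_\nu&=\GEN{a,b,c\mid a^{2^{\nu-1}}=c^5=[a,b]=[a,c]=1,\ b^4=a^2,\ c^b=c^2}.
\end{align*}
These are metacyclic groups of orders $2^{\nu+2}$ and $5\cdot2^{\nu+1}$.

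\begin{maintheorem}\label{Center}
Let $G$ and $H$ be metacyclic groups. Then $Z(\Q G)\cong Z(\Q H)$ if and only if one of the following holds:
\begin{enumerate}
\item $G\cong H$;
\item $G$ and $H$ are twins;
\item up to order, $G\cong E_\nu\times O$ and $H\cong P_\nu\times O$ for some $\nu\ge2$ and some group $O$ of odd order.
\end{enumerate}
\end{maintheorem}

The orders of $G$ and $H$ are not assumed to be equal. In particular, a metacyclic group of odd order is determined, among metacyclic groups, by the fields of values of its irreducible characters counted with multiplicity. The next consequence contains the three cases of \cite{HS}, since a split metacyclic group has no generalized quaternion Sylow subgroup.

\begin{maincorollary}\label{Tables}
Two metacyclic groups have the same character table if and only if they are isomorphic or twins.
\end{maincorollary}

Theorem~\ref{Morita} is the case $F=\Q$ of our last result.

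\begin{maintheorem}\label{Fields}
Let $F$ be a field of characteristic $0$ over which all the cyclotomic polynomials are irreducible. The following are equivalent:
\begin{enumerate}
\item metacyclic groups with Morita equivalent group algebras, as $F$-algebras, are isomorphic;
\item metacyclic groups with isomorphic group algebras over $F$ are isomorphic;
\item for every $\mu\ge2$, $-1$ is not a sum of two squares in $F(\zeta_{2^\mu}+\zeta_{2^\mu}^{-1})$.
\end{enumerate}
If $F$ is moreover a number field, these conditions hold if and only if $F$ has a real embedding.
\end{maintheorem}

As in \cite{GR}, both groups must be metacyclic: for odd $p$, the two non-abelian groups of order $p^3$ have isomorphic rational group algebras.

The proofs use neither the theorem of \cite{GR} nor the classification in \cite{GRcl}, but they borrow ideas from both. The decomposition \eqref{Decomposition} appears in \cite[Lemma~3.1]{GRcl}. Our normal forms, and the modulus in Lemma~\ref{tDetermined}, are counterparts of the parameters of \cite{GRcl}. From \cite{GR} we take the ideas of selecting components by the roots of unity in their centers, and of recovering a parameter from a count that is monotone in it. The new difficulty is that, without degrees, the contributions of different components can only be seen added together, and a prime divisor of $|G|$ may be unramified in the whole center.

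Section~\ref{SecPrelim} fixes the notation and describes the Galois action on the characters of a metacyclic group. Section~\ref{SecSketch} outlines the proof of Theorem~\ref{Center}, which is carried out in Sections~\ref{SecLocal}--\ref{SecHidden}. Section~\ref{SecProofs} concludes the proofs of all the results above.

\section{Notation and preliminaries}\label{SecPrelim}

\subsection{Number theory}

For a positive integer $m$, we write $\pi(m)$ for its set of prime divisors, $m_p=p^{v_p(m)}$ for its $p$-part and $\U_m$ for the group of units of $\Z/m\Z$. Moreover, $\Omega_m=\GEN{\zeta_m}$ is the set of complex $m$-th roots of unity, $\Q_m=\Q(\zeta_m)$, and $\varphi$ is Euler's function.

Let $\Ese xn=1+x+\dots+x^{n-1}$. In any group, with $a^z=z^{-1}az$,
\begin{equation}\label{Power}
a^z=a^x\quad\text{implies}\quad (za)^n=z^na^{\Ese xn}.
\end{equation}
We use the following standard facts freely. If $x\equiv1 \bmod p$, and $x\equiv1\bmod4$ when $p=2$, then $v_p(\Ese xn)=v_p(n)$ and the powers of $x$ are dense in $1+(x-1)\Z_p$. If $x\equiv-1\bmod4$ and $n$ is even, then $v_2(\Ese xn)=v_2(x+1)+v_2(n)-1$.

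We identify the Galois group of the union of the cyclotomic fields with $\Gamma=\prod_p\Z_p^\times$, and put $\Gamma^p=\prod_{\ell\ne p}\Z_\ell^\times$. All $\Gamma$-sets are finite with open stabilizers. Their disjoint union is written as a sum, and $X^U$ is the set of fixed points of $U$ on $X$. The \emph{field} of a point is the fixed field of its stabilizer, and $[F]$ is the transitive $\Gamma$-set with field $F$. Every $\Gamma$-set is uniquely a sum of sets $[F]$.

\begin{lemma}\label{Independent}
Let $q$ be an odd prime and $1+q\Z_q<U\le\Z_q^\times$. The isomorphism type of the $U$-set $\sum_rw_r\Omega_{q^r}$ determines the multiplicities $w_r$.
\end{lemma}

\begin{proof}
The number of fixed points of $U$ is $\sum_r w_r$, and that of $1+q^h\Z_q$, for $h\ge 1$, is $\sum_rw_rq^{\min(h,r)}$. The functions $h\mapsto q^{\min(h,r)}$ on $h\ge0$ are linearly independent.
\end{proof}

\subsection{The center of a rational group algebra}

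The Wedderburn components of $\Q G$ correspond to the $\Gamma$-orbits on $\Irr(G)$, and the center of the component of $\chi$ is $\Q(\chi)$ (see \cite[Theorem~3.3.1]{JR}). Therefore
\[
Z(\Q G)\cong Z(\Q H)\quad\text{if and only if}\quad\Irr(G)\cong\Irr(H)\text{ as $\Gamma$-sets}.
\]
Isomorphisms between sets of characters are always meant in this sense. If $\theta$ is a character of a normal subgroup, then $\theta^w$ denotes the character $g\mapsto\theta(g^w)$.

\subsection{The finite metacyclic groups}\label{SSecMeta}

A metacyclic group has a presentation
\begin{equation}\label{Presentation}
G=\GEN{a,b\mid a^m=1,\ b^n=a^s,\ a^b=a^t},\qquad |G|=mn,\quad t>0.
\end{equation}
Its characters are well known. For $x\in\Omega_m$, let $o(x)$ be the order of $t$ modulo $|x|$. The stabilizer of the character $a\mapsto x$ of $\GEN a$ is $\GEN{a,b^{o(x)}}$, and the extensions of this character to its stabilizer are given by $b^{o(x)}\mapsto y$ with $y^{n/o(x)}=x^s$. Let $\chi_{x,y}$ be the induced character of $G$. Clifford theory gives the following.

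\begin{lemma}\label{Characters}
The $\chi_{x,y}$ are the irreducible characters of $G$, and $\chi_{x,y}=\chi_{x',y'}$ if and only if $y'=y$ and $x'=x^{t^i}$ for some $i$. For $u\in\Gamma$ we have $\chi_{x,y}^u=\chi_{x^u,y^u}$. Hence $\Q(\chi_{x,y})$ is generated by $y$ and the fixed field of $t$ in $\Q_{|x|}$.
\end{lemma}

Let $g$ be a fixed generator of a cyclic group of order $p^\kappa$. A \emph{marked $p$-group} over $g$ is a $p$-group $W$ with a homomorphism $\omega:W\to\GEN g$ and admitting a presentation
\begin{equation}\label{Marked}
W=\GEN{a,b\mid a^{p^\mu}=1,\ b^{p^\nu}=a^s,\ a^b=a^t},\quad |W|=p^{\mu+\nu},\quad\omega(a)=1,\quad\omega(b)=g.
\end{equation}
Then $\kappa\le\nu$. Isomorphisms of marked groups must commute with $\omega$. For $0\le j\le\kappa$ and $v\in\Z_p^\times$ put
\begin{gather*}
W_{(j)}=\omega^{-1}(\GEN{g^{p^j}})=\GEN{a,b^{p^j}},\qquad
I_j(W)=\{\theta\in\Irr(W_{(j)}):\theta^b=\theta\},\\
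f_j(W,v)=|\{\theta\in\Irr(W_{(j)}):\theta^b=\theta^v\}|.
\end{gather*}
These do not depend on the presentation. Lemma~\ref{Characters} applies to $W_{(j)}$, where $\chi_{x,y}^b=\chi_{x^t,y}$. As $t$ has $p$-power order modulo $p^\mu$, for $j\ge1$ this character is invariant if and only if $x^t=x$. Thus
\begin{equation}\label{Ij}
I_0(W)=\Irr(W),\qquad I_j(W)=\Irr(W_{(j)}/W')\quad(j\ge1).
\end{equation}

Now let $G$ be as in \eqref{Presentation}. Write $\GEN a=N\times A$, where $N$ is the Hall subgroup for the primes $q$ with $t\not\equiv1\bmod q$, and let $M=|N|$, an odd number. Since $C_N(b)=1$, we have $b^n\in A$. Moreover, $b$ induces an automorphism of $p$-power order on each Sylow $p$-subgroup of $A$. So $W=A\GEN b$ is nilpotent and
\begin{equation}\label{Decomposition}
G=N\rtimes W,\qquad W=\prod_pW_p,\qquad W_q\text{ is cyclic for }q\mid M.
\end{equation}
Let $\omega:W\to\U_M$ be the action on $N$ and $R$ its cyclic image. After choosing a generator $g$ of $R$, each $W_p$ is marked over the $p$-part $g_p$ of $g$. Clearly $M$, $g$ and the marked groups $W_p$ determine $G$. We fix such a decomposition for every metacyclic group that we consider.

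For $e\mid M$, let $R(e)$ be the image of $R$ in $\U_e$, and let $F(e)$ be its fixed field in $\Q_e$. Put
\[
d(e)=|R(e)|,\qquad j_p(e)=v_p(d(e)).
\]
By construction, $d(q)>1$ for every prime $q\mid M$. We call $e$ \emph{full} if $R(e)=\U_e$. A full divisor $e\neq1$ is a prime power, and $d(e)$ is even. Finally, $T$ denotes the preimage of $R$ in $\Gamma$.

\begin{lemma}\label{Twins}
Twins have the same character table. A metacyclic group $G$ with dihedral Sylow $2$-subgroups of order at least $8$ has a metacyclic twin $G^*$, and $G^*$ determines $G$ up to isomorphism.
\end{lemma}

\begin{proof}
Two twins contain the same subgroup $C=O\times C_{2^\mu}$ of index $2$, with the same action of the elements outside $C$. They also have the same quotient by the involution $z$ of $C$. An irreducible character that is non-trivial on $z$ is induced from $C$, because a faithful character of $C_{2^\mu}$ is not real. So the natural bijection between the twins matches their irreducible characters.

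If $W_2$ is dihedral, then the Sylow $2$-subgroup of $A$ is its cyclic subgroup of index $2$, and it centralizes $O=N\prod_{p\ne2}W_p$. Replacing $W_2$ by a generalized quaternion group gives $G^*$. From $G^*$ we recover $\mu$ and the normal $2$-complement $O$. We also recover $\tau$ up to conjugacy, as it generates the image of a Sylow $2$-subgroup in the automorphism group of $O$.
\end{proof}

\subsection{The Galois action on the irreducible characters}

By \eqref{Decomposition} and Clifford theory, $\Irr(G)$ is the set of $W$-orbits of pairs $(\lambda,\theta)$. Here $\lambda\in\Irr(N)$ has some order $e\mid M$, and $\theta=\prod_p\theta_p$ with $\theta_p\in\Irr((W_p)_{(j_p(e))})$. For each $e$ there are $[F(e):\Q]$ orbits of characters $\lambda$. The group $\Gamma$ acts on both coordinates. So $u\in\Gamma$ fixes the character $\chi$ given by $(\lambda,\theta)$ if and only if
\begin{equation}\label{Fixed}
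\text{there is }w\in W\text{ with }\omega(w)\equiv u\bmod e\text{ and }\theta_p^u=\theta_p^{w_p}\text{ for all }p.
\end{equation}

\begin{lemma}\label{Roots}
\begin{enumerate}
\item If $\ell$ is odd and $\theta_\ell\ne1$, then $\zeta_\ell\in\Q(\chi)$.
\item If $\Z_2^\times$ fixes $\chi$, then $\theta_2$ is rational.
\item Every rational irreducible character of $(W_2)_{(j)}$ is $W$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u$ fixes $\chi$, then some $u^{\ell^i}$ fixes $\theta_\ell$, by \eqref{Fixed}. The field of a non-trivial irreducible character of an $\ell$-group contains $\zeta_\ell$. Hence $u\equiv1\bmod\ell$.

(2) The group $\Z_2^\times$ acts trivially on $\lambda$, because $M$ is odd.

(3) We may assume $j\ge1$. Then $t^{2^j}\equiv1\bmod4$, so a rational $\chi_{x,y}$ has $x=\pm1$.
\end{proof}

For $e\mid M$, let $c_e\geq 1$ be the number of rational characters in $I_{j_2(e)}(W_2)$. Put $c_{e,p}=c_e$ if $p$ is odd and $c_{e,2}=1$. We write $G[p]=\Irr(G)^{\Gamma^p}$.

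\begin{lemma}\label{Formulas}
\begin{enumerate}
\item If $p\nmid M$, then $G[p]\cong\sum_{e\text{ full}}c_{e,p}\,I_{j_p(e)}(W_p)$.
\item If $p\mid M$, then
\[
G[p]\cong\sum_{i,e}c_{p^ie}\,[F(p^i)]\times\Omega_{|W_p|/d(p^ie)_p},
\]
where $0\le i\le v_p(M)$ and $e$ runs over the full divisors prime to $p$ with $\gcd(d(e),d(p^i))=1$. The points whose field does not contain $\zeta_p$ form the subset $\sum_{i,e}c_{p^ie}[F(p^i)]$.
\item If $p\nmid M$, let $w_j=\sum_{e\mid M,\ j_p(e)=j}[F(e):\Q]\,c_{e,p}$. Then
\[
\Irr(G)^{T\cap\Gamma^p}\cong\sum_jw_jI_j(W_p).
\]
Moreover, for each $v\in\Z_p^\times$ there is a subgroup $U$ of $\Gamma$, depending only on $M,g,p$ and $v$, with $|\Irr(G)^U|=\sum_jw_jf_j(W_p,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (3), let $U$ be generated by the elements of $T\cap\Gamma^p$ whose image in $R$ has order prime to $p$, and by $\tilde gv$, where $\tilde g\in\prod_{q\mid M}\Z_q^\times$ lifts $g_p$.

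Each of $\Gamma^p$, $T\cap\Gamma^p$ and $U$ moves $\zeta_\ell$ for every odd prime $\ell\ne p$, and contains $\Z_2^\times$ if $p\ne2$. By Lemma~\ref{Roots}, a fixed point of any of them has $\theta_\ell=1$ for odd $\ell\ne p$, and has $\theta_2$ rational if $p\ne2$. If $\lambda$ has order $e$, this leaves $c_{e,p}$ choices for $\prod_{\ell\ne p}\theta_\ell$, all invariant under both $W$ and $\Gamma$. It remains to impose \eqref{Fixed} on $\lambda$ and $\theta_p$.

Suppose $p\nmid M$. Then $\Z_p^\times$ acts trivially on $\lambda$. For $\Gamma^p$ the condition says that $e$ is full and $\theta_p$ is $W_p$-invariant. For $T\cap\Gamma^p$ it says that $\theta_p$ is $W_p$-invariant. For $U$ it says that $\theta_p^v=\theta_p^b$, with $\omega(b)=g_p$. This proves (1) and (3).

Suppose $p\mid M$, and let $\lambda$ have order $p^ie$ with $p\nmid e$. As $W_p$ is cyclic, there is no condition on $\theta_p$. The condition on $\lambda$ is $R(p^ie)=R(p^i)\times\U_e$. Since $R$ is cyclic, this means that $e$ is full and $\gcd(d(e),d(p^i))=1$. The orbits of such $\lambda$ then form the $\Gamma$-set $[F(p^i)]$, which gives the formula in (2). The last claim holds because $\zeta_p\notin F(p^i)$.
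\end{proof}

\section{Sketch of the proof of Theorem~\ref{Center}}\label{SecSketch}

In this section and in Sections~\ref{SecSame} and~\ref{SecHidden}, $G$ and $H$ are metacyclic groups with $\Irr(G)\cong\Irr(H)$. By Lemma~\ref{Twins} we may, and do, assume that their Sylow $2$-subgroups are not dihedral of order at least $8$. We write $V=\prod_pV_p$ for the complement in the decomposition \eqref{Decomposition} of $H$, and use superscripts to distinguish the other data.

\begin{lemma}\label{TDetermined}
$T^G=T^H$.
\end{lemma}

\begin{proof}
Consider the characters $\chi$ of $G$ that are fixed by $\Z_2^\times$ and whose field contains no non-trivial root of unity of odd order. By Lemma~\ref{Roots}, for such a character $\theta$ is rational and $W$-invariant, so $\Q(\chi)=F(e)\subseteq F(M)$. Taking $\lambda$ faithful and $\theta=1$ gives such a character with field $F(M)$. Thus $F(M)$, the fixed field of $T$, is determined by $\Irr(G)$.
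\end{proof}

Hence $R(e)$, $F(e)$ and $d(e)$ are the same for $G$ and $H$ whenever $e$ divides both $M^G$ and $M^H$. Let $M_0$ be the conductor of $F(M)$, a common divisor of $M^G$ and $M^H$. We call a prime $q$ \emph{hidden} in $G$ if $q\mid M^G$ and $q\nmid M_0$. In that case $\Z_q^\times\subseteq T$, and so, with $M=M^G$,
\begin{equation}\label{HiddenR}
R=\U_{M_q}\times R(M/M_q),\qquad\gcd(\varphi(M_q),d(M/M_q))=1.
\end{equation}
In particular $d(M/M_q)$ is odd, and so $G$ has at most one hidden prime.

Once $M$ is known, Lemma~\ref{Formulas}(3) provides a sum of the sets $I_j(W_p)$ with known weights. In Section~\ref{SecLocal} we prove that this information determines the marked group $W_p$, whatever the weights are. In Section~\ref{SecSame} we recover $M$ from $\pi(M)$, and conclude that $G\cong H$ if $\pi(M^G)=\pi(M^H)$. Otherwise some prime is hidden in just one of the groups. In Section~\ref{SecHidden} we show that this prime is $5$ and that we are in case (3) of Theorem~\ref{Center}.

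\section{Weighted sums determine the marked $p$-groups}\label{SecLocal}

In this section $W$ and $V$ are marked $p$-groups over an element $g$ of order $p^\kappa$, and neither is dihedral of order at least $8$. We fix integers $w_0,\dots,w_\kappa\ge0$ with $w_0w_\kappa\neq0$, and put $\Xi(W)=\sum_jw_jI_j(W)$.

\begin{proposition}\label{Local}
Suppose that $\Xi(W)\cong\Xi(V)$.
\begin{enumerate}
\item $I_j(W)\cong I_j(V)$ for every $j$.
\item If also $\sum_jw_jf_j(W,v)=\sum_jw_jf_j(V,v)$ for all $v\in\Z_p^\times$, then $W$ and $V$ are isomorphic marked groups.
\end{enumerate}
\end{proposition}

\begin{example}
The group $C_4\times C_2$ can be marked over an element of order $2$ with kernel $C_4$ or $C_2\times C_2$. The set $I_0$ is the same in both cases, while $I_1$ is $2[\Q]+[\Q_4]$ or $4[\Q]$. Accordingly, the rational group algebras of $C_4\times S_3$ and $C_2\times(C_3\rtimes C_4)$ have centers $6\Q\oplus3\Q_4$ and $8\Q\oplus2\Q_4$.
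\end{example}

Given a presentation \eqref{Marked}, let $p^{D(i)}$ be the order of $t$ modulo $p^i$, for $i\le\mu$. The characters $\chi_{x,y}$ of $W_{(j)}$ with $|x|=p^i$ are given by the solutions of
\begin{equation}\label{yEquation}
y^{p^{\nu-\max(j,D(i))}}=x^s.
\end{equation}
Put $\gamma(W)=|\Irr(W)|/[W:W']$. By \eqref{Ij},
\[
|\Xi(W)|=[W:W']\Big(w_0\gamma(W)+\sum_{j\ge1}w_jp^{-j}\Big).
\]
Since $[W:W']$ is a power of $p$, we obtain:
\begin{equation}\label{Gamma}
\begin{gathered}
\text{if }|\Xi(W)|=|\Xi(V)|\text{ and }\gamma(W)\le\gamma(V)<2\gamma(W),\\
\text{then }[W:W']=[V:V']\text{ and }\gamma(W)=\gamma(V).
\end{gathered}
\end{equation}

We call a presentation \eqref{Marked} \emph{regular} unless $p=2$, $\mu\ge3$ and $t\equiv-1\bmod4$. We call $W$ regular if it has a regular presentation, and \emph{irregular} otherwise. In a regular presentation we take $t=1$ if $W$ is abelian, and put
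\[
\rho=\min(\mu,v_p(t-1)),\qquad\delta=\mu-\rho.
\]
Then $|W'|=p^\delta$ and $D(i)=\max(0,i-\rho)$, and the fixed field of $t$ in $\Q_{p^i}$ is $\Q_{p^{\min(i,\rho)}}$. This includes the case $p=\mu=2$, $t\equiv3\bmod 4$, where $\rho=1$.

\begin{lemma}\label{Regular}
If $W$ is regular, then it has a regular presentation with $s=p^\sigma$ and $\sigma\le\min(\mu,\nu)$, in which either $\rho\le\sigma$ or $\nu<\sigma+\kappa$. For such a presentation put $\alpha=\min(\rho,\sigma)$ and $\beta=\rho+\nu-\alpha$. Then the following hold.
\begin{enumerate}
\item $W_{(j)}/W'$ is the product of a cyclic group of order $p^{\min(\alpha,\nu-j)}$ and a cyclic group of order at least $p^\alpha$. Moreover, $W/W'\cong C_{p^\alpha}\times C_{p^\beta}$.
\item The non-linear characters of $W$ are the $\chi_{x,y}$ with $|x|=p^{\rho+d}$ and $1\le d\le\delta$. For each $d$ there are $\varphi(p^\rho)$ classes of $x$, each with $p^{\nu-d}$ values of $y$, and $\Q(\chi_{x,y})=\Q_{p^\rho}(y)$. If $\rho+d\le\sigma$, then $y$ runs over $\Omega_{p^{\nu-d}}$. Otherwise $|y|=p^{\nu+\rho-\sigma}$.
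\item $\gamma(W)=1+p^{-1}-p^{-\delta-1}$. The field of every point of $\Xi(W)$ is cyclotomic, and the largest one is $\Q_{p^\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p^\sigma=[W:\GEN b]$, so that $\sigma\le\mu$, and choose a regular presentation with $(\mu,\sigma)$ lexicographically minimal. Replacing $a$ by a power, we may assume $s=p^\sigma$. As $a^s$ is central, $\delta\le\sigma$.

Suppose $\sigma>\nu$. If $p=2$ and $t\equiv-1\bmod4$, then $\mu=\sigma=2$ and $\nu=1$, so $W$ is dihedral, which is excluded. Otherwise $v_p(\Ese t{p^\nu})=\nu$, and by \eqref{Power} replacing $b$ by $ba$ lowers $\sigma$ to $\nu$. Hence $\sigma\le\nu$.

Suppose $\sigma<\rho$ and $\nu\ge\sigma+\kappa$. Then $z=b^{-p^{\nu-\sigma}}$ lies in $\ker\omega$. By \eqref{Power}, $(za^r)^{p^\sigma}=a^{-p^\sigma+rS}$, where $S$ is independent of $r$ and $v_p(S)=\sigma$. Choose $r$ prime to $p$ with $rS\equiv p^\sigma+p^\rho\bmod p^\mu$, and let $a_1=za^r$. Then $a_1^{p^\sigma}$ generates $W'$. So $a_1$ and $b$ give a presentation \eqref{Marked} with $|a_1|\le p^{\sigma+\delta}<p^\mu$. If it were not regular, then $W'=\GEN{a_1^2}$ would have order at least $4$, giving $\sigma=1$ and $\delta\ge2$, contrary to $\delta\le\sigma$. This contradicts the minimality of $\mu$.

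Statement (1) follows from the relations $a^{p^\rho}=1$ and $(b^{p^j})^{p^{\nu-j}}=a^{p^\sigma}$ of $W_{(j)}/W'$. Statement (2) follows from Lemma~\ref{Characters} and \eqref{yEquation}. Summing over $d$ gives the formula for $\gamma(W)$. The rest of (3) holds because $\rho$, $\nu$ and $\nu+\rho-\sigma$ are at most $\beta$.
\end{proof}

Now let $W$ be irregular. Then $s\in\{0,2^{\mu-1}\}$ and $W_{(j)}/W'\cong C_2\times C_{2^{\nu-j}}$. In this case we put $\rho=\min(\mu,v_2(t+1))$. Then $\rho\ge2$, and $D(i)=\max(1,i-\rho)\le\nu$ for $2\le i\le\mu$.

Suppose that $D(\mu)=\nu$ and $s=0$. As $W$ is not dihedral, $\rho<\mu$. Hence $\mu=\rho+\nu$ and $(ba)^{2^\nu}=a^{2^{\mu-1}}$. So we may always assume that $s\ne0$ when $D(\mu)=\nu$. Put
\[
\varepsilon=\begin{cases}1,&\text{if }s\ne0\text{ and }D(\mu)<\nu;\\0,&\text{otherwise},\end{cases}
\qquad\mu^*=\mu-\varepsilon.
\]
Then $s$ is determined by $\mu,\nu,D$ and $\varepsilon$. Counting the solutions of \eqref{yEquation} gives
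\begin{equation}\label{GammaIrregular}
\gamma(W)=1+\sum_{i=2}^{\mu}2^{\,i-2-2D(i)}.
\end{equation}

For $p=2$, call a point of $\Xi(W)$ \emph{special} if its field is not $\Q$ and does not contain $\zeta_4$. There are no special points if $W$ is regular. If $W$ is irregular, they are the $w_0$ copies of the characters $\chi_{x,y}$ of $W$ with $|x|\ge8$ and $y=\pm1$. By \eqref{yEquation}, these exist with $|x|=2^i$ exactly for $3\le i\le\mu^*$. For such $i$ they form one $\Gamma$-orbit if $D(i)=\nu$, and two otherwise. Their field is real if $i\le\rho$, and is non-real of degree $2^{\rho-1}$ if $i>\rho$. In particular, by \eqref{GammaIrregular},
\begin{equation}\label{NoSpecial}
\text{if $W$ is irregular and has no special characters, then $\mu=3$ and $\gamma(W)=7/4$.}
\end{equation}

\begin{lemma}\label{Numerical}
If $\Xi(W)\cong\Xi(V)$, then $W$ and $V$ are both regular or both irregular. Moreover, their presentations, normalized as above, have the same $\mu$, $\nu$, $s$ and $D$.
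\end{lemma}

\begin{proof}
If $W$ is regular and $V$ is not, then $1\le\gamma(W)<3/2$ and, by \eqref{NoSpecial}, $\gamma(V)=7/4$. This contradicts \eqref{Gamma}.

\medskip\noindent\textbf{Case 1}: Both groups are regular.

By \eqref{Gamma} and Lemma~\ref{Regular}(3), they have the same $\alpha+\beta$, $\delta$ and $\Q_{p^\beta}$. Hence they have the same $\beta$ and $\alpha$. (When $p=2$, note that $\beta=0$ if and only if $\alpha+\beta=0$.) If $\alpha=0$, then $\mu=0$, since $\sigma=0<\rho$ would give $\nu<\kappa$; so there is nothing more to prove. Let $\alpha\ge1$. The normalization leaves two types of parameters:
\begin{itemize}
\item[(I)] $\sigma=\alpha<\rho$ and $\nu<\min(\beta,\alpha+\kappa)$;
\item[(II)] $\rho=\alpha\le\sigma\le\beta$ and $\nu=\beta$.
\end{itemize}
We count the fixed points of $1+p^\alpha\Z_p$ on $\Xi(W)$. By Lemma~\ref{Regular}(1), the linear characters contribute
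\[
L(\nu)=\sum_jw_jp^{\alpha+\min(\alpha,\nu-j)}.
\]
This function is non-decreasing. Since $w_\kappa>0$, we have $L(\nu)<L(\nu+1)$ if $\nu<\alpha+\kappa$. In type (I) no non-linear character is fixed, because $\rho>\alpha$. So the count determines $\nu$, and therefore the type and $\rho=\alpha+\beta-\nu$.

In type (II), consider the non-linear characters with $|x|=p^{\alpha+d}$. If $d\le\sigma-\alpha$, then $\varphi(p^\alpha)p^{\min(\alpha,\beta-d)}$ of them are fixed. If $d>\sigma-\alpha$ and $\sigma<\beta$, none is fixed. As $\sigma-\alpha\le\delta$ and $w_0>0$, the count is strictly increasing in $\sigma$. Thus $\nu$, $\rho$, $\sigma$ and $\mu=\rho+\delta$ are all determined.

\medskip\noindent\textbf{Case 2}: Both groups are irregular.

We have $\nu=1$ if and only if no field of $\Xi(W)$ contains $\zeta_4$. If $\nu=1$, there are $w_0(\mu^*-2)$ special orbits. If $\nu\ge2$, then $D(i)<\nu$ for $i<\mu$, so there are $w_0(2\mu^*-4)$ or $w_0(2\mu^*-5)$ of them. Hence $\mu^*$ is the same for both groups. The fields of the special points then determine $\rho^*=\min(\rho,\mu^*)$. As $\mu\le\mu^*+1$, both groups satisfy $D(i)=\max(1,i-\rho^*)$ for $2\le i\le\mu$.

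In the sum in \eqref{GammaIrregular}, the first term is $1/4$ and each term is at most twice the previous one. By induction, each term is smaller than $1$ plus the sum of the previous ones. So if $\varepsilon=0$ for $W$ and $\varepsilon=1$ for $V$, then $\gamma(W)<\gamma(V)<2\gamma(W)$, contradicting \eqref{Gamma}. Thus $\varepsilon$, $\mu$ and $\gamma$ agree. Then so do $2^{\nu+1}=[W:W']$ and $s$.
\end{proof}

Lemma~\ref{Numerical} gives $W_{(j)}/W'\cong V_{(j)}/V'$ for all $j$. So $I_j(W)\cong I_j(V)$ for $j\ge1$, and cancellation gives the case $j=0$. This proves Proposition~\ref{Local}(1). Part (2) is the next lemma.

\begin{lemma}\label{tDetermined}
Under the hypotheses of Proposition~\ref{Local}(2), $W$ has a presentation \eqref{Marked} with the same $\mu,\nu,s$ and $t$ as $V$.
\end{lemma}

\begin{proof}
Take presentations as in Lemma~\ref{Numerical}, with exponents $t$ for $W$ and $t'$ for $V$. We may assume that $t\not\equiv t'\bmod p^\mu$. Then the groups are non-abelian and $v_p(t-1)=v_p(t'-1)$. If $r$ is prime to $p$ and $r\equiv1\bmod p^\kappa$, then replacing $(a,b)$ by $(a^r,b^r)$ changes $t$ to $t^r$ and preserves everything else.

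\medskip\noindent\underline{Claim}. If $W_{(\kappa)}$ has a character $\chi_{x,y}$ with $|x|=p^i$ and $y^t=y$, then we may assume that $t\equiv t'\bmod p^i$.

Indeed, $f_j(W,v)$ counts the characters $\chi_{x,y}$ of $W_{(j)}$ such that $y^v=y$ and $v\in t\GEN{t^{p^j}}$ modulo $|x|$. Let $n_j$ be the number of characters of $W_{(j)}$ with $y^t=y$. By \eqref{yEquation} it depends only on $\mu,\nu,s,D$ and $v_p(t-1)$. Therefore $f_j(W,t')\le n_j=f_j(V,t')$ for all $j$. Since $w_\kappa>0$, the hypothesis forces $f_\kappa(W,t')=n_\kappa$. So $t'\equiv t^r\bmod p^i$ with $r\equiv1\bmod p^\kappa$. We can take $r$ prime to $p$, as $t$ and $t'$ have the same order modulo $p^i$. This proves the Claim.

\medskip
Suppose that the groups are irregular. If $\varepsilon=0$ or $\kappa=\nu$, the Claim applies with $i=\mu$ and $y=\pm1$, and we are done. Otherwise it applies with $i=\mu-1$ and $y=1$, and we may assume $t'\equiv t+2^{\mu-1}\bmod2^\mu$. Since $D(\mu)<\nu$ and $\kappa<\nu$, the element $z=b^{2^{\nu-1}}$ is central and lies in $\ker\omega$. Moreover $z^2=a^{2^{\mu-1}}$. Then $a_1=za$ has order $2^\mu$ and $a_1^{2^{\mu-1}}=z^2=b^{2^\nu}$. Also $a_1^b=za^t=a_1^tz^2=a_1^{t'}$. So $a_1$ and $b$ give the required presentation.

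Suppose that the groups are regular. Then $\rho\ge2$ if $p=2$, for otherwise $\mu=2$ and $t\equiv t'\bmod4$. Put
\[
h=\max(\kappa,\nu-\rho),\qquad\xi=\sigma+\rho+h-\nu=\max(\sigma,\rho+\sigma+\kappa-\nu).
\]
The normalization gives $\xi\ge\rho$. The Claim applies with $i=\min(\mu,\xi)$: if $i\le\sigma$ we take $y=1$, and otherwise \eqref{yEquation} gives $|y|\le p^{\nu-\kappa+i-\sigma}\le p^\rho$. So we may assume that $\xi<\mu$ and $t\equiv t'\bmod p^\xi$.

If $\xi\ge\rho+\kappa$, then $t'\equiv t^r\bmod p^\mu$ with $r$ as in the first paragraph, and we are done. Otherwise $\nu>\sigma$, and so $\xi<\rho+h$. Write $t'=1+p^\rho u$, with $p\nmid u$. For $k\ge0$ let $z_k=b^{p^hk}\in\ker\omega$. As $h+\rho\ge\nu$, we have $z_k^{t'-1}=a^{p^\xi uk}$. By \eqref{Power},
\[
(z_ka)^{t'}=z_ka^{E(k)},\qquad\text{where }E(k)=p^\xi uk+\Ese{t^{p^hk}}{t'}.
\]
For $k\ne l$ we have $v_p(t^{p^hk}-t^{p^hl})=\rho+h+v_p(k-l)$. Hence $v_p(E(k)-E(l))=\xi+v_p(k-l)$. Since $E(0)=t'$, the function $E$ takes, modulo $p^\mu$, every value congruent to $t'$ modulo $p^\xi$.

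Choose $k$ with $E(k)\equiv t\bmod p^\mu$ and put $a_1=z_ka$. Then $W=\GEN{a_1,b}$ and $a_1^b=z_ka^t=a_1^{t'}$. Thus $W'=\GEN{a_1^{p^\rho}}$, and as $|W'|=p^\delta>1$ we get $|a_1|=p^\mu$. Finally, $[W:\GEN b]=p^\sigma$, so after replacing $a_1$ by a power we have $b^{p^\nu}=a_1^{p^\sigma}$.
\end{proof}

\section{$Z(\Q G)$ and $\pi(M)$ determine $G$}\label{SecSame}

We return to the setting of Section~\ref{SecSketch}.

\begin{proposition}\label{Same}
If $\pi(M^G)=\pi(M^H)$, then $G\cong H$.
\end{proposition}

The main point is to recover the exponents in $M$, which $T$ need not see.

\begin{example}
Let $G$ be the holomorph $C_9\rtimes C_6$ of $C_9$, and let $G_1=S_3\times C_3$. Both have $T=\Gamma$ and $\pi(M)=\{3\}$. However, $G[3]=3\Omega_3+\Omega_1$ and $G_1[3]=3\Omega_3$. The presence of two different sets $\Omega_{3^r}$ reveals that $M^G=9$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{Same}]
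For a prime $q\mid M^G$, let $T_q$ be the projection of $T$ to $\Z_q^\times$, and put $k=v_q(M^G)$ and $k'=v_q(M^H)$. To prove that $k=k'$ it suffices, by symmetry, to rule out $k>k'$. Note that $1+q^{k'}\Z_q\subseteq T$.

\step1 \emph{If $1+q\Z_q\subseteq T_q$, then $k=k'$.}

The group $T_q$ acts trivially on each $[F(q^i)]$. So, by Lemma~\ref{Formulas}(2), the $T_q$-set $G[q]$ is a sum of sets $\Omega_{q^r}$. The difference between the largest and the smallest $r$ that occur is the maximum $\Delta^G$ of $j_q(q^ie)$ over the terms of that formula. By Lemma~\ref{Independent}, $\Delta^G=\Delta^H$.

Suppose $k>k'$. The image of $1+q^{k'}\Z_q$ in $R^G$ has order $q^{k-k'}>1$. It acts faithfully on the Sylow $q$-subgroup of $N$ and trivially on the other Sylow subgroups. Since $R^G$ is cyclic, its Sylow $q$-subgroup also acts faithfully on the Sylow $q$-subgroup of $N$, and so has order $q^{k-1}$. It follows that $j_q(\ell)\le k'-1$ for every prime $\ell\ne q$ dividing $M^G$. Therefore $\Delta^G=k-1$ and $\Delta^H\le k'-1$, a contradiction.

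\step2 \emph{$G$ and $H$ have the same full divisors $e$, and $c_e^G=c_e^H$ for each of them.}

If $q^2$ is full for one of the groups, then $1+q\Z_q\subseteq T_q$. So the first claim follows from Step~1. Let $\kappa$ be the maximum of $j_2(e)$ over the full divisors. Mark $W_2$ and $V_2$ by their maps onto the quotients of order $2^\kappa$ of $R^G$ and $R^H$, which we identify. By Lemma~\ref{Formulas}(1), $G[2]$ and $H[2]$ are sums of the sets $I_j$ with the same weights, and $w_0w_\kappa\ne0$. Now apply Proposition~\ref{Local}(1).

\step3 \emph{$M^G=M^H$.}

Suppose $k>k'$. By Step~1, $1+q\Z_q\not\subseteq T_q$. Hence $k'\ge2$ and $F(q)\ne F(q^2)$. By Lemma~\ref{Formulas}(2), the points of $G[q]$ whose field does not contain $\zeta_q$ form the set $\sum_{i=0}^km_i^G[F(q^i)]$, where $m_i^G=\sum_ec^G_{q^ie}>0$. The same holds for $H$, with $k'$ in place of $k$. Comparing the numbers of orbits, we get a contradiction once we show that $m_i^G=m_i^H$ for $i\le k'$.

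If $i=0$ or $d(q)$ is odd, then $c_{q^ie}=c_e$ with $e$ full, and Step~2 applies. If $i\ge1$ and $d(q)$ is even, then only $e=1$ occurs and $m_i=c_q$. If $q$ is full, Step~2 applies again. Otherwise $\Q\ne F(q)\ne F(q^2)$, so $c_q$ is the number of orbits of $G[q]$ with field $F(q)$, and this number is the same for $H$.

\step4 \emph{Conclusion.}

We now have $M^G=M^H=M$ and $R^G=R^H=R$, and we mark all the groups using one generator $g$ of $R$. In Lemma~\ref{Formulas}(3), the divisors $e=1$ and $e=M$ show that $w_0w_\kappa\ne0$, where $\kappa=v_p(|R|)$. For $p=2$ the weights depend only on $M$ and $R$. So $W_2\cong V_2$ as marked groups, by Proposition~\ref{Local}(2). In particular $c_e^G=c_e^H$ for all $e\mid M$.

The weights for an odd prime $p\nmid M$ are therefore also the same for both groups, and $W_p\cong V_p$ as marked groups. For $p\mid M$, Lemma~\ref{Formulas}(2) gives $|G[p]|/|W_p|=|H[p]|/|V_p|$. Thus $W_p$ and $V_p$ are cyclic of the same order, and so are isomorphic as marked groups. Hence $G\cong H$.
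\end{proof}

\section{$Z(\Q G)$ almost determines $\pi(M)$}\label{SecHidden}

\begin{proposition}\label{Hidden}
If some prime $q$ divides $M^G$ but not $M^H$, then $G\cong E_\nu\times O$ and $H\cong P_\nu\times O$ for some $\nu\ge2$ and some group $O$ of odd order.
\end{proposition}

\begin{example}
The prime $5$ is hidden in $E_2\cong C_2\times(C_5\rtimes C_4)$, and
\[
\Q E_2\cong4\Q\oplus2\Q_4\oplus2M_4(\Q),\qquad\Q P_2\cong4\Q\oplus2\Q_4\oplus M_2(\Q)\oplus(-1,-1)_\Q,
\]
where $(-1,-1)_L$ denotes Hamilton's quaternion algebra over $L$. More generally, Lemma~\ref{Characters} and \eqref{Fixed} give
\begin{equation}\label{EP}
\Irr(E_\nu)\cong\Irr(C_2\times C_{2^\nu})+\Omega_{2^{\nu-1}}\cong\Irr(P_\nu).
\end{equation}
\end{example}

\begin{proof}[Proof of Proposition~\ref{Hidden}]
The prime $q$ is hidden in $G$. Put $k=v_q(M^G)$ and $h=q-1$. If $H$ has a hidden prime $q'$, put $k'=v_{q'}(M^H)$ and $h'=q'-1$. In that case $q'\ne q$ and $q'\nmid M^G$, so the roles of $G$ and $H$ can be exchanged. If $H$ has no hidden prime, put $k'=0$ and $h'=1$.

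By \eqref{HiddenR}, $d(\ell)$ is odd for every prime $\ell\mid M_0$. So the full divisors are $1,q,\dots,q^k$ for $G$, and $1,q',\dots,q'^{k'}$ for $H$. Write $A=c_1^G$, $B=c_q^G$, $A'=c_1^H$ and $B'=c_{q'}^H$, with $B'=0$ if $k'=0$. By Lemma~\ref{Formulas}(1), the number of rational characters of each group is
\[
C=A+kB=A'+k'B'.
\]

\step1 \emph{$V_q$ is cyclic of order $|W_q|$. Moreover, either $k=1$ and $q\nmid h'$, or $k=2$, $q\mid h'$ and $A'=A+B$.}

Let $j=v_q(h')$. By Lemma~\ref{Formulas},
\[
G[q]\cong A\,\Omega_{|W_q|}+B\sum_{i=1}^k\Omega_{|W_q|/q^{i-1}},\qquad H[q]\cong A'I_0(V_q)+k'B'I_j(V_q).
\]
The group $1+q\Z_q$ has at most $qC$ fixed points on $G[q]$. If $V_q$ were not cyclic, it would have at least $q^2$ fixed points on $I_0(V_q)$ and at least $q$ on $I_j(V_q)$, hence more than $qC$ on $H[q]$. So $V_q$ is cyclic and $I_j(V_q)\cong\Omega_{|V_q|/q^j}$. The claim now follows from Lemma~\ref{Independent}.

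\step2 \emph{If $k=1$, then $W_p$ is abelian for every prime $p\mid h$.}

Let $U=\prod_{\ell\mid M_0}\Z_\ell^\times$. No prime divisor of $M_0$ is full. So, by \eqref{Fixed} and Lemma~\ref{Roots}, a character of $G$ or $H$ is fixed by $U$ if and only if $\lambda$ has order prime to $M_0$ and $\theta_\ell=1$ for all $\ell\mid M_0$. For these characters $q\nmid d(e)$, by Step~1. Hence
\[
\Irr(G)^U\cong\Omega_{|W_q|}\times Y,\qquad\Irr(H)^U\cong\Omega_{|W_q|}\times Y',
\]
where $Y$ and $Y'$ are the subsets with $\theta_q=1$. As $q\nmid M^H$, the group $\Z_q^\times$ acts trivially on $Y'$. Comparing cardinalities, and then fixed points of $\Z_q^\times$, we see that it acts trivially on $Y$.

If $p\mid M_0$, then $W_p$ is cyclic. Otherwise let $j=v_p(h)\ge1$. Every pair $(\lambda,\theta_p)$ with $\lambda$ of order $q$ and $\theta_p\in\Irr((W_p)_{(j)})$ gives a point of $Y$. By \eqref{Fixed}, all these $\theta_p$ are $W_p$-invariant. Then $W_p'=1$ by \eqref{Ij}.

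\step3 \emph{$k=1$ and $k'\le1$.}

Suppose $k=2$. Then $k'\ge1$ and $q\mid q'-1$, so $q'\nmid h$. Steps~1 and~2, with the roles exchanged, show that $k'=1$ and that $V_2$ is abelian. As $W_2\ne1$, we have $3\le A+B=A'\le4$. So $V_2$ is not cyclic and $A'=4$. Since $A<4$, the group $W_2$ is cyclic. Thus $A=B=2$, and so $|W_2|\ge4$.

By Lemma~\ref{Formulas}(1), $|G[2]|\le2|W_2|$ and some point of $G[2]$ has field $\Q_{|W_2|}$. The latter forces $V_2$ to have exponent at least $|W_2|$. But then $|H[2]|>|V_2|\ge2|W_2|$, a contradiction. So $k=1$, and by symmetry $k'\le1$.

\medskip
Let $\kappa=v_2(h)$ and $K=(W_2)_{(\kappa)}$. The group $W_2$ is abelian of rank $1$ or $2$, and $W_2/K$ is cyclic. So $(A,B)$ is one of $(2,1)$, $(2,2)$, $(4,2)$ and $(4,4)$. In particular, $C$ determines $(A,B)$, and $\eta=A/C$ satisfies $1/2\le\eta<1$. If $k'=1$, the same applies to $H$, and so $(A',B')=(A,B)$.

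\step4 \emph{If $p$ is an odd prime dividing $h$, then $v_p(h')=v_p(h)$.}

Let $j=v_p(h)$ and $j'=v_p(h')$. By Step~1 with the roles exchanged, $p\ne q'$ if $k'=1$. So $p$ divides either both of $M^G$ and $M^H$ or neither.

If it divides both, then by \eqref{HiddenR} all the pairs $(i,e)$ with $e$ full occur in Lemma~\ref{Formulas}(2), and $c_{p^ie}=c_e$. So $G[p]$ has $C(1+v_p(M^G))$ orbits whose field does not contain $\zeta_p$, and likewise for $H$. Thus $v_p(M^G)=v_p(M^H)$. Moreover $p\nmid d(p^i)$ for $i\le v_p(M^G)$, again by \eqref{HiddenR}.

In both cases put $S=\sum_{i=0}^{v_p(M^G)}[F(p^i):\Q]$. By Lemma~\ref{Formulas} and Step~2,
\[
\frac{|G[p]|}{SC}=|W_p|\big(\eta+(1-\eta)p^{-j}\big),\qquad
\frac{|H[p]|}{SC}=\begin{cases}|V_p|\big(\eta+(1-\eta)p^{-j'}\big),&\text{if }j'\ge1;\\ [V_p:V_p']\,\gamma(V_p),&\text{if }j'=0.\end{cases}
\]
For $j,j'\ge1$, the factors in parentheses lie strictly between $1/2$ and $1$. By Lemma~\ref{Regular}(3), $1\le\gamma(V_p)<4/3$, so no number $p^r\gamma(V_p)$ with $r\in\Z$ lies in that interval. Hence $j'\ge1$, and then $j'=j$.

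\step5 \emph{$k'=0$ and $h=2^\kappa$.}

By Lemma~\ref{Formulas}(1), $G[2]\cong\Irr(W_2)+\Irr(K)$, which has $|W_2|(1+2^{-\kappa})$ points. If $k'=1$, the same formula for $H$ gives $v_2(h')=\kappa$. Together with Step~4, applied in both directions, this yields $h=h'$, which is false. So $k'=0$ and $h'=1$. By Step~4, $h$ is a power of $2$.

\step6 \emph{Conclusion.}

We now have
\[
\Irr(W_2)+\Irr(K)\cong H[2]\cong\Irr(V_2).
\]
The left side has no special points. By \eqref{NoSpecial} and Lemma~\ref{Regular}(3), $1\le\gamma(V_2)<2$. Comparing cardinalities, we get $[V_2:V_2']=|W_2|$ and $\gamma(V_2)=1+2^{-\kappa}$. As this is not $7/4$, the group $V_2$ is regular, and $2^{-\kappa}+2^{-\delta-1}=1/2$. Therefore $\kappa=2$, $q=5$ and $\delta=1$.

The exponent of $W_2$ is at least $4$. Comparing the largest fields on both sides, we see that $W_2$ and $V_2/V_2'$ have the same exponent, and hence are isomorphic. They are not cyclic, because $V_2$ is non-abelian. So $A=4$ and $C\ge6$, and $V_2$ has at least two rational non-linear characters. By Lemma~\ref{Regular}(2), $\rho=1$, so that $\mu=2$ and $t\equiv-1\bmod4$. Moreover, both $y=1$ and $y=-1$ solve $y^{2^{\nu-1}}=\zeta_4^s$. Thus $\nu\ge2$, $V_2\cong P_\nu$ and $C=6$.

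It follows that $W_2\cong C_2\times C_{2^\nu}$ and $B=2$. So $K=\GEN a$ is cyclic, of order $2^{\nu-1}$. Let $b\in W_2$ act on the subgroup $N_5$ of order $5$ of $N$ by squaring. As $W_2=\GEN{a,b}$, the order of $b$ is $2^\nu$. After replacing $a$ by a power, we have $b^4=a^2$. Hence $N_5\rtimes W_2\cong E_\nu$.

By \eqref{HiddenR}, $W_2$ centralizes the $5'$-part of $N$, and the odd part of $W$ centralizes $N_5$. Therefore $G\cong E_\nu\times O$, with $O$ metacyclic of odd order. The group $P_\nu\times O$ is metacyclic, and has a decomposition \eqref{Decomposition} with $M=M^G/5$. Moreover $\pi(M^G/5)=\pi(M_0)=\pi(M^H)$. By \eqref{EP}, $\Irr(P_\nu\times O)\cong\Irr(H)$. Proposition~\ref{Same} gives $H\cong P_\nu\times O$.
\end{proof}

\section{Proofs of the main results}\label{SecProofs}

\begin{proof}[Proof of Theorem~\ref{Center}]
The three conditions are sufficient, by Lemma~\ref{Twins} and \eqref{EP}. Conversely, suppose that $Z(\Q G)\cong Z(\Q H)$. Let $G^*$ be as in Lemma~\ref{Twins} if $G$ has dihedral Sylow $2$-subgroups of order at least $8$, and let $G^*=G$ otherwise. Define $H^*$ likewise. Propositions~\ref{Same} and~\ref{Hidden} apply to $G^*$ and $H^*$.

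If $G^*\cong H^*$, then $G$ and $H$ are isomorphic or twins, by Lemma~\ref{Twins}. Otherwise $G^*$ and $H^*$ are as in (3). Their Sylow $2$-subgroups are then not generalized quaternion, so $G=G^*$ and $H=H^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Tables}]
The character table determines the order of the group and the fields of its irreducible characters. As $|E_\nu|\ne|P_\nu|$, the result follows from Theorem~\ref{Center} and Lemma~\ref{Twins}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Fields} and~\ref{Morita}]
For $\mu\ge2$ put $L_\mu=\Q(\zeta_{2^\mu}+\zeta_{2^\mu}^{-1})$. Condition (3) says that $(-1,-1)_{FL_\mu}$ is never split.

Clearly (1) implies (2). The algebras $\Q D_{2^{\mu+1}}$ and $\Q Q_{2^{\mu+1}}$ differ only in the component of the faithful characters, which is $M_2(L_\mu)$ for the first and $(-1,-1)_{L_\mu}$ for the second. Hence (2) implies (3).

Assume (3), and let $FG$ and $FH$ be Morita equivalent $F$-algebras, with $G$ and $H$ metacyclic. By the hypothesis on $F$, the Wedderburn components of $FG$ are the algebras $F\otimes_\Q S$, with $S$ a component of $\Q G$. Moreover, the $F$-algebra $F\otimes_\Q Z(S)$ determines $Z(S)$. Hence $Z(\Q G)\cong Z(\Q H)$. Also, for each abelian number field $L$, the algebras $FG$ and $FH$ have the same number of non-split components with center $FL$. We use this to exclude cases (2) and (3) of Theorem~\ref{Center}.

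Let $G=E_\nu\times O$ and $H=P_\nu\times O$, and take $L=\Q$. The rational characters of $G$ factor through $E_\nu/\GEN{a^2}\cong E_2$, and all the components of $\Q E_2$ are split. But $Q_8$ is a quotient of $H$, so $(-1,-1)_F$ is a non-split component of $FH$. This is a contradiction.

Let $G=O\rtimes D_{2^{\mu+1}}$ and $H=O\rtimes Q_{2^{\mu+1}}$ be twins, and take $L=L_\mu$. The characters that are trivial on the central involution $z$ of the second factor contribute equally to both groups. Among the other components of $FH$ is the non-split algebra $(-1,-1)_{FL}$. So it suffices to show that every real $\chi\in\Irr(G)$ that is non-trivial on $z$ has Schur index $1$ over $\Q$.

Write $G$ as in \eqref{Presentation} and $\chi=\chi_{x,y}$. The $2$-part of $b$ is an involution that inverts the $2$-part of $a$, and $2^\mu$ divides $|x|$. Hence $o(x)$ is even and $b^{o(x)}$ has odd order. Since $y\in\Q(\chi)$ is real, $y=1$. By Mackey's formula, the restriction of $\chi$ to $\GEN b$ is induced from the trivial character of $\GEN{b^{o(x)}}$. So $\chi$ occurs exactly once in the permutation character of $G$ on the cosets of $\GEN b$, and its Schur index is $1$. This proves (1).

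Finally, let $F$ be a number field. If $F$ has a real embedding, then so does every $FL_\mu$, and (3) holds. In particular this applies to $F=\Q$, which gives Theorem~\ref{Morita}. If $F$ has none, then $FL_3=F(\sqrt2)$ has no real place and has even local degree at every place above $2$. So it splits $(-1,-1)_\Q$, and (3) fails.
\end{proof}

\end{document}
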